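\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{{\mathbb Q}}
\def\dist{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\let\epsilon\varepsilon

\begin{document}
\title{Limits for Families of Ideals Constructed from Graded Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take finitely many graded families of ideals of finite colength in a $d$-dimensional local ring, and combine their $n$-th members by any fixed succession of sums, products, intersections, colons and integral closures. We prove that the colength and the multiplicity of the resulting ideal, divided by $n^d$, converge whenever the ring contains $\QQ$ and the nilradical of its completion has dimension less than $d$. For equicharacteristic rings of dimension at least two, both conditions are necessary. If every sum is followed by an integral closure, then no condition on the characteristic is needed, and volume equals multiplicity.
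\end{abstract}

\maketitle

\section{Introduction}

Okounkov's method \cite{Ok}, as developed by Lazarsfeld and Musta\c{t}\u{a} \cite{LM} and by Kaveh and Khovanskii \cite{KK}, computes asymptotic lengths by counting points in a semigroup. Cutkosky \cite{C1} brought this method to general local rings. He showed that if $\{I_n\}$ is a graded family of $m_R$-primary ideals in a $d$-dimensional local ring $R$, then
\begin{equation}\label{eq0}
\lim_{n\to\infty}\frac{\ell(R/I_n)}{n^d}
\end{equation}
exists when $R$ is regular, or is analytically unramified and equicharacteristic with perfect residue field. He also extended to these rings the formula ``volume $=$ multiplicity'' of \cite{ELS}, \cite{Mu} and \cite{LM}. In \cite{C2} he found the exact condition on the ring: (\ref{eq0}) exists for all graded families if and only if the nilradical $N(\hat R)$ has dimension less than $d$. The limit of $e(I_n)/n^d$ exists in every local ring \cite{C3}.

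There remains the question of which families have a limit. Products and intersections of graded families are graded, and the products lead to mixed multiplicities \cite{CSS}. Das and Meng \cite{DM} and Sarkar \cite{Sa1}, \cite{Sa2} treat weakly graded families, such as $I_n:K$ for a fixed ideal $K$. However, the colon $I_n:J_n$ of two graded families need not be graded, and sums lead much further away. The ideal $(x^n)+(y^n)$ has colength and multiplicity both equal to $n^2$, so it violates volume $=$ multiplicity, and its exponents do not fill a convex region. The colength of a sum of two ideals can be read off from their intersection, but this gives nothing for
$$
I_n+J_n+K_n\qquad\mbox{or}\qquad \big((I_n+J_n)\cap K_n\big)^2:\overline{(I_n+K_n):J_n}.
$$

We call a family {\it constructible} if it is obtained from graded families of ideals of finite colength by finitely many sums, products, intersections, colons and integral closures. Our main result, Theorem \ref{Main}, is that
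$$
\lim_{n\to\infty}\frac{\ell(R/T_n)}{n^d}\qquad\mbox{and}\qquad\lim_{n\to\infty}\frac{e(T_n)}{n^d}
$$
exist for every constructible family $\{T_n\}$, provided that $\QQ\subset R$ and $\dim N(\hat R)<d$. No finite generation is assumed of the graded families, and $R$ need not be of finite type over a field. Theorem \ref{Sharp} shows that among equicharacteristic local rings of dimension $d\ge 2$, these are exactly the rings in which all such limits exist. So, in contrast with Cutkosky's theorem, the answer depends on the characteristic.

The dependence is caused by sums alone. If every sum is followed by an integral closure, then the limits exist in all characteristics, including mixed characteristic, and volume equals multiplicity (Theorem \ref{Closed}). This applies in particular to $I_n:J_n$.

Our proofs regard two ideals as close if an element of small order multiplies each into the other. All five operations are continuous in this sense, and we deduce from Cutkosky's theorems that every graded family is a limit of families of powers. In a polynomial ring of characteristic zero, we then compare the reduction modulo $p$ of $T_{pk}$ with the Frobenius power of the reduction of $T_k$. For a single operation, semicontinuity gives an inequality of colengths, and the prime number theorem turns it into convergence. To apply another operation one needs more than closeness of colengths: one needs a small multiplier. Lemma \ref{Bern} provides it, for ideals which are stable under enough differential operators. Finally, we reach singular rings by thickening a hypersurface to order $\delta n$ inside a regular ring.

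Several ideas are borrowed. The proof of Lemma \ref{Bern} is modeled on Joseph's proof of Bernstein's inequality (see Chapter 9 of \cite{Co}). Comparison with Frobenius powers is the basic device of Hilbert--Kunz theory \cite{Ku}, \cite{Mo}, and Lemma \ref{Root} uses the Frobenius roots of \cite{BMS}. The thickening is analogous to the recovery of Hilbert--Kunz multiplicity as a derivative of the $F$-signature function in \cite{BST}.

Two questions are not settled here. We do not know whether unrestricted sums can be allowed for domains of mixed characteristic. Also, although we obtain the ``naive'' characteristic zero limit considered by Brenner, Li and Miller \cite{BLM}, our method does not prove that the Hilbert--Kunz multiplicities of the reductions modulo $p$ of a fixed ideal converge.

\section{Notation}

Local rings are Noetherian, and $(R,m_R)$ has dimension $d>0$. We write $\ell$ for length, $\overline I$ for integral closure and $e(I)$ for multiplicity, with $e(R)=0$. For a real number $t\ge0$, $g^t$ means $g^{\lceil t\rceil}$.

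A {\it family} $T=\{T_n\}$ is a sequence of ideals. It is {\it graded} if $T_0=R$ and $T_iT_j\subset T_{i+j}$. It is {\it $c$-bounded} if $m_R^{cn}\subset T_n$ for all $n\ge1$, and {\it bounded} if this holds for some positive integer $c$. A bounded family is {\it convergent} if $\ell(R/T_n)/n^d$ and $e(T_n)/n^d$ both converge.

\begin{Definition}
An expression $\Phi(X_1,\ldots,X_r)$ is a formula built from the variables by the operations $I+J$, $IJ$, $I\cap J$, $I:J$ and $\overline I$. It has closed sums if it is built from $\overline{I+J}$, $IJ$, $I\cap J$, $I:J$ and $\overline I$. A family is constructible if it has the form
$$
T_n=\Phi(I(1)_n,\ldots,I(r)_n)
$$
where $I(1),\ldots,I(r)$ are bounded graded families.
\end{Definition}

Constructible families are bounded. We will use the following theorem.

\begin{Theorem}[Cutkosky \cite{C1}, \cite{C2}]\label{Cut}
If $R$ is analytically unramified and $\{I_n\}$ is a graded family of $m_R$-primary ideals, then $\{I_n\}$ is convergent, and $\lim e(I_n)/n^d=d!\lim\ell(R/I_n)/n^d$. If $R$ is a local ring with $\dim N(\hat R)=d$, then (\ref{eq0}) fails to exist for some graded family of $m_R$-primary ideals.
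\end{Theorem}

Standard facts on reductions and integral closure can be found in Chapters 6, 8 and 9 of \cite{SH}. Among them is Rees's theorem: if $K$ is an ideal in an analytically unramified local ring, then there is an $a$ such that $\overline{K^{m+a}}\subset K^m$ for all $m$.

\section{Comparing ideals by multipliers}

For ideals $I,J$ and an element $g$ of any ring, write $I\sim_gJ$ if $gI\subset J$ and $gJ\subset I$.

\begin{Lemma}\label{Cont}
For every expression $\Phi$ there is an integer $N$ with the following properties.
\begin{enumerate}
\item[1)] If $I_j\sim_gI'_j$ for all $j$, then $\Phi(I_1,\ldots,I_r)\sim_{g^N}\Phi(I'_1,\ldots,I'_r)$.
\item[2)] If $\varphi:A\to B$ is a ring homomorphism whose kernel and cokernel are killed by $g\in A$, then $\Phi(I_1,\ldots,I_r)B\sim_{\varphi(g)^N}\Phi(I_1B,\ldots,I_rB)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction it suffices to treat one operation. In 1), the multiplier $g$ works for sums, intersections and integral closures, and $g^2$ works for products and colons.

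In 2), sums and products commute with extension, and in the other cases the left side is contained in the right side. Observe that
\begin{equation}\label{eq1}
g^2\varphi^{-1}(IB)\subset I,
\end{equation}
since $gIB\subset\varphi(I)$. Given $y\in B$, write $gy=\varphi(x)$. If $y\in IB\cap JB$, then $g^2x\in I\cap J$ by (\ref{eq1}). If $y\in IB:JB$, then likewise $g^2x\in I:J$. If $y$ satisfies an equation of integral dependence of degree $s$ over $IB$, multiply it by $g^s$ to get $\varphi(x^s+a_1x^{s-1}+\cdots+a_s)=0$ with $a_i\in I^i$. Multiplying by $g^s$ again shows that $gx\in\overline I$.
\end{proof}

\begin{Lemma}\label{Len}
Suppose that $I,J$ are ideals of finite colength in a local ring $A$.
\begin{enumerate}
\item[1)] If $gI\subset J$, then $\ell(A/J)\le\ell(A/I)+\ell(A/(J+gA))$.
\item[2)] If $A\to B$ is finite, with kernel and cokernel killed by $g$, then
$$
|\ell_A(A/I)-\ell_A(B/IB)|\le\ell_A(A/(I+g^2A))+\ell_A(B/(IB+gB)).
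$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1), use $\ell(A/J)=\ell(A/(J:g))+\ell(A/(J+gA))$. For 2), the kernel of $A/I\to B/IB$ lies in $(I:g^2)/I$ by (\ref{eq1}), and this module has the same length as $A/(I+g^2A)$. The cokernel is a quotient of $B/(IB+gB)$.
\end{proof}

Define the size of $g\in R$ to be
$$
|g|=\sup_{s\ge1}\frac{\ell(R/(gR+m_R^s))}{s^{d-1}}.
$$
It is finite if $\dim R/gR<d$, and $|gg'|\le|g|+|g'|$. If $I\sim_gJ$ and both ideals contain $m_R^s$, then
\begin{equation}\label{eq2}
|\ell(R/I)-\ell(R/J)|\le|g|s^{d-1}\quad\mbox{and}\quad|e(I)-e(J)|\le d!\,|g|s^{d-1}.
\end{equation}
The first inequality follows from Lemma \ref{Len}. The second follows by applying the first to $I^j\sim_{g^j}J^j$ and letting $j\to\infty$.

\begin{Lemma}\label{Red}
Fix an expression $\Phi$. To prove that the families constructed with $\Phi$ are convergent, or satisfy volume $=$ multiplicity, in all rings with $\dim N(\hat R)<d$, it suffices to treat complete domains with infinite residue field. For rings containing $\QQ$, it suffices to treat domains $F[[x_1,\ldots,x_d,y]]/(f)$, with $F$ a field of characteristic zero, in which $f_y=\partial f/\partial y$ is nonzero.
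\end{Lemma}

\begin{proof}
For ideals of finite colength, the five operations, colengths and multiplicities are compatible with completion and with $R\to R[t]_{m_RR[t]}$. So assume that $R$ is complete. Let $R_1,\ldots,R_s$ be its quotients by the primes of dimension $d$. The localizations of $R$ at these primes are fields. Hence the kernel and cokernel of $R\to\prod R_i$ are killed by some $g$ with $\dim R/gR<d$.

Let $T^{(i)}$ be the family constructed with $\Phi$ from the extensions of the graded families to $R_i$. By Lemmas \ref{Cont} and \ref{Len}, (\ref{eq2}) and the additivity of multiplicity,
$$
\ell(R/T_n)=\sum_i\ell(R_i/T^{(i)}_n)+O(n^{d-1}),\qquad e(T_n)=\sum_ie(T_n^{(i)})+O(n^{d-1}).
$$
Thus we may assume that $R$ is a complete domain. Then $R[t]_{m_RR[t]}$ is an excellent domain, so its completion is reduced. Repeating the argument makes the residue field infinite.

If $\QQ\subset R$, then $R$ is finite over $F[[x_1,\ldots,x_d]]$, where $F$ is a coefficient field. Adjoining a primitive element $y\in m_R$ gives a subring $R_0$ of the stated form, with $gR\subset R_0$ for some nonzero $g\in R_0$. The families $I(j)_n\cap R_0$ are bounded and graded, and $(I(j)_n\cap R_0)R\sim_gI(j)_n$. The same estimates reduce the problem from $R$ to $R_0$.
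\end{proof}

\section{Approximation by powers of an ideal}

In this section we prove the following theorem, which holds in any characteristic.

\begin{Theorem}\label{Closed}
Suppose that $\dim N(\hat R)<d$, and that $T$ is constructed from bounded graded families by an expression with closed sums. Then $T$ is convergent, and
$$
\lim_{n\to\infty}\frac{e(T_n)}{n^d}=d!\lim_{n\to\infty}\frac{\ell(R/T_n)}{n^d}.
$$
\end{Theorem}

For the rest of the section, $R$ is a complete domain with infinite residue field, as Lemma \ref{Red} allows. For bounded families $T$ and $T'$, let $\dist(T,T')$ be the infimum of the $\epsilon>0$ such that for all $n\gg0$ there is a $g_n$ with
$$
|g_n|\le\epsilon n\quad\mbox{and}\quad T_n\sim_{g_n}T'_n.
$$
This is a pseudometric, and all expressions are continuous for it by Lemma \ref{Cont}. By (\ref{eq2}), for fixed $c$, a $c$-bounded limit of convergent $c$-bounded families is convergent, and the two numerical limits vary continuously.

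Call a family {\it adic} if it is $\{K^{\lfloor n/k\rfloor}\}$ for some $k\ge1$ and some ideal $K$ of finite colength. Replacing $(K,k)$ with $(K^j,jk)$ gives a family at distance zero.

\begin{Lemma}\label{Small}
There is a constant $C$ such that every ideal $\mathfrak a$ of finite colength contains an element $g$ with $|g|\le C\,\ell(R/\mathfrak a)^{1/d}$.
\end{Lemma}

\begin{proof}
By Cohen's theorem, $R$ is finite over a regular local subring $A$ with the same residue field, say with $\rho$ generators. Let $g\in\mathfrak a\cap A$ have the least possible order $t$ in $A$. Then $\ell(R/\mathfrak a)\ge\ell(A/m_A^t)\ge t^d/d!$, while
$$
\ell(R/(gR+m_R^s))\le\rho\,\ell(A/(gA+m_A^s))\le\rho ts^{d-1}.\qedhere
$$
\end{proof}

\begin{Proposition}\label{Adic}
Every bounded graded family $\{I_n\}$ is a limit of adic families.
\end{Proposition}

\begin{proof}
Fix $0\ne x\in I_1$. If $I_k=R$ for some $k>0$, then $x^k\in I_n$ for all $n$, and the family has distance zero from the constant family $R$. So assume that the $I_n$ are $m_R$-primary.

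Fix $k$, write $n=km+r$ with $0\le r<k$, and put $J_n=I_k^mI_r\subset I_n$. Then $x^kI_k^m\subset J_n\subset I_k^m$. By Theorem \ref{Cut}, $\ell(I_n/J_n)/n^d$ tends to a number $\eta_k$, and $\eta_k\to0$ as $k\to\infty$.

Let $b_1,\ldots,b_d$ generate a reduction of $I_n$. The ideal $J_n:(b_1,\ldots,b_d)$ is the kernel of a map $R\to(I_n/J_n)^d$. By Lemma \ref{Small}, it contains a $g_n$ with $|g_n|\le C(d\,\ell(I_n/J_n))^{1/d}$. Now $g_nI_n\subset\overline{J_n}\subset\overline{I_k^m}$. By Rees's theorem, $x^{ka}g_nI_n\subset I_k^m$ for some $a$ independent of $n$. Thus the distance from $\{I_n\}$ to $\{I_k^{\lfloor n/k\rfloor}\}$ is at most $C(d\eta_k)^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Closed}]
For ideals $K,L$ of finite colength, each of
$$
K^mL^m,\qquad K^m\cap L^m,\qquad K^m:L^m,\qquad\overline{K^m+L^m}=\overline{(K+L)^m}
$$
is a bounded graded family in $m$. Any two adic families can be given the same $k$. So by Proposition \ref{Adic} and continuity, the limits of adic families are closed under these four operations, the last of which includes $\overline I$. Hence $T$ is a limit of adic families $T'=\{K^{\lfloor n/k\rfloor}\}$.

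Suppose that $T$ is $c$-bounded. By Rees's theorem and continuity, $\dist(T,\overline T)=0$. Also, $\{(K+m_R^{ck})^{\lfloor n/k\rfloor}\}$ has distance zero from $\{\overline{T'_n+m_R^{cn}}\}$, which is within $\dist(T,T')$ of $\overline T$. So $T$ is a limit of $c$-bounded adic families. The theorem holds for adic families, and follows for $T$ by (\ref{eq2}).
\end{proof}

Let $\mathcal C(R)$ be the set of bounded families which are limits of constructible families. It is closed under the five operations.

\begin{Lemma}\label{Class}
\begin{enumerate}
\item[1)] If all families of the form $\Phi(K_1^n,\ldots,K_r^n)$, with the $K_j$ of finite colength, are convergent, then so are all families in $\mathcal C(R)$.
\item[2)] If $T\in\mathcal C(R)$ and $J$ is a graded family with $J_1\ne0$, not necessarily bounded, then $\{T_n+J_n\}\in\mathcal C(R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $T\in\mathcal C(R)$ is $c$-bounded. By Proposition \ref{Adic}, it is a limit of families $\Phi(K_1^m,\ldots,K_r^m)$ with $m=\lfloor n/k\rfloor$. Adding $(m_R^{ck})^m$ makes these $c$-bounded without increasing their distance from $T$. This proves 1).

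For 2), the family $L_n=\sum_{i=0}^nJ_{n-i}m_R^{Ni}$ is bounded and graded, and $J_n\subset L_n$. If $0\ne x\in J_1$, then $x^{cn/N}L_n\subset J_n+m_R^{cn}$. Hence $\dist(T+J,T+L)\le c|x|/N$, which tends to zero as $N\to\infty$.
\end{proof}

\section{Limits in regular rings of characteristic zero}

\begin{Theorem}\label{Reg}
Suppose that $R=F[[x_1,\ldots,x_d]]$, where $F$ is a field of characteristic zero. Then every $T\in\mathcal C(R)$ is convergent, and
$$
\lim_{n\to\infty}\frac{e(T_n)}{n^d}=d!\lim_{n\to\infty}\frac{\ell(R/\overline{T_n})}{n^d}.
$$
\end{Theorem}

By Lemma \ref{Class} and its proof, we may assume that $T_n=\Phi(K_1^n,\ldots,K_r^n)$. We may work in $P=F[x_1,\ldots,x_d]$, with ideals containing a power of $\mathfrak m=(x_1,\ldots,x_d)$. We may also assume that $F$ is algebraically closed, since the five operations commute with this extension, by flatness and Galois descent. Fix $a\ge1$ such that $h=x_1^a$ lies in all the $K_j$.

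We begin with a notion which makes sense over a field of any characteristic. Let $\partial^{(\alpha)}$ be the divided power derivatives, so that $f(x+u)=\sum\partial^{(\alpha)}f\,u^\alpha$. Call an ideal $I\subset P$ {\it stable} if
$$
h^{|\alpha|}\partial^{(\alpha)}I\subset I\quad\mbox{for all }\alpha.
$$
Let $\tau$ be the automorphism of $P[[u_1,\ldots,u_d]]$ which fixes the $u_i$ and sends $x_i$ to $x_i+hu_i$. Then $I$ is stable if and only if $\tau$ maps $IP[[u]]$ into itself, and hence onto itself, as the ring is Noetherian. In particular, every ideal containing $h$ is stable.

Extension to $P[[u]]$ commutes with the five operations. For the binary ones this is flatness. For integral closure, $\overline I$ is an intersection of valuation ideals of discrete valuations, and these valuations extend to $P[[u]]$ by taking the minimum over the coefficients. Therefore the five operations preserve stability. So do Frobenius powers in positive characteristic. Thus all the $T_n$ are stable, with the same $h$.

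\begin{Lemma}\label{Bern}
Suppose that $I\subset J$ are stable ideals containing a power of $\mathfrak m$, in any characteristic. If $t$ is a positive integer and $\ell(J/I)<t^d$, then $h^{2dt}J\subset I$.
\end{Lemma}

\begin{proof}
The $t^{2d}$ operators $h^{dt}x^\beta\partial^{(\alpha)}$, with $0\le\alpha_i,\beta_i<t$, act on $J/I$. The space of linear endomorphisms of $J/I$ has smaller dimension. So there is an operator $D=\sum g_\alpha\partial^{(\alpha)}$ with $h^{dt}D(J)\subset I$, where the $g_\alpha$ have degree less than $t$ in each variable and are not all zero.

The condition $h^{dt}D(J)\subset I$ passes from $D$ to $[D,x_i]$, and $[\partial^{(\alpha)},x_i]=\partial^{(\alpha-e_i)}$. Taking $\alpha$ maximal with $g_\alpha\ne0$, we find that $g_\alpha$ belongs to the stable ideal $\mathfrak a=I:h^{dt}J$. If $x^\beta$ is a monomial of top degree in $g_\alpha$, then $\partial^{(\beta)}g_\alpha$ is a nonzero constant. Hence $h^{|\beta|}\in\mathfrak a$, and $|\beta|\le dt$.
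\end{proof}

A {\it place} will mean a valuation ring $V$ of $F$ whose residue field $\kappa$ has characteristic $p>0$. The field $\kappa$ is algebraically closed. For an ideal $I\supset\mathfrak m^s$, let $I_V$ be the image of $I\cap V[x]$ in $P_\kappa=\kappa[x]$. The $V$-module $V[x]/(I\cap V[x])$ is finite and torsion free, hence free. So $I_V$ has the same colength as $I$. It is stable if $I$ is, and
\begin{equation}\label{eq3}
\begin{array}{ll}
I_V+J_V\subset(I+J)_V,&I_VJ_V\subset(IJ)_V,\\[2pt]
(I\cap J)_V\subset I_V\cap J_V,\qquad&(I:J)_V\subset I_V:J_V.
\end{array}
\end{equation}
The second inclusion gives $e(I_V)\ge e(I)$.

A statement holds for {\it general} $V$ if it holds for all places containing some finitely generated subring of $F$. Such places exist for all but finitely many $p$, and by enlarging the subring we can force $p$ to be large.

For fixed $I,J$ and general $V$, the inclusions (\ref{eq3}) are equalities, because this only requires finitely many matrices to keep their ranks. Moreover, $e(I_V)=e(I)$ and $\overline{I_V}=(\overline I)_V$ for general $V$. To see this, take a resolution $Y\to\operatorname{Spec}P$ with $I\mathcal O_Y=\mathcal O_Y(-E)$. Then $\overline I=H^0(Y,\mathcal O_Y(-E))$ and $e(I)=-(-E)^d$. Spread $Y$ and $E$ out over a finitely generated ring. After localizing that ring, the fibers are resolutions, the intersection number is constant, and $H^0$ commutes with base change by generic freeness.

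\begin{Lemma}\label{Root}
Suppose that $J\supset\mathfrak m^s$ is a stable ideal, over an algebraically closed field, with $s\ge1$.
\begin{enumerate}
\item[1)] In characteristic $p$, $h^{dq}\,\overline{J^q}\subset(\overline J)^{[q]}\subset\overline{J^q}$ for all $q=p^e$.
\item[2)] In any characteristic, $0\le\ell(P/\overline J)-e(J)/d!\le Cs^{d-1}$, where $C$ depends only on $d$ and $a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The second inclusion of 1) is clear. Write $f\in\overline{J^q}$ as $\sum x^\alpha f_\alpha^q$, with $0\le\alpha_i<q$. The operators $\partial^{(\beta)}$ with all $\beta_i<q$ are linear over $q$-th powers, and the matrix $(\partial^{(\beta)}x^\alpha)$ is unitriangular. So $f_\alpha^q$ is a $P$-linear combination of these $\partial^{(\beta)}f$. Since $\overline{J^q}$ is stable, $(h^df_\alpha)^q\in\overline{J^q}$. Hence $h^df_\alpha\in\overline J$, which proves 1).

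Frobenius is flat on $P$, and $\ell(P/(\overline J)^{[q]})=q^d\ell(P/\overline J)$ \cite{Ku}. Both $(\overline J)^{[q]}$ and $\overline{J^q}$ contain $\mathfrak m^{(s+d)q}$, and $|h^{dq}|\le adq$. Apply (\ref{eq2}), divide by $q^d$ and let $q\to\infty$. This gives 2) in characteristic $p$. Characteristic zero follows by reducing at one general place.
\end{proof}

Theorem \ref{Reg} follows from part 1) of the next proposition, applied to $T$ and $\overline T$, together with Lemma \ref{Root}. Part 2) is what allows the induction to continue.

\begin{Proposition}\label{Key}
Let $T_n=\Phi(K_1^n,\ldots,K_r^n)$ and $\lambda(n)=\ell(P/T_n)/n^d$.
\begin{enumerate}
\item[1)] The sequence $\lambda(n)$ converges.
\item[2)] For every $\epsilon>0$ there is a $k_0$ such that for each $k\ge k_0$, and general $V$ (depending on $\epsilon$ and $k$) of residue characteristic $p$,
$$
(T_{pk})_V\sim_{h^{\epsilon pk}}\big((T_k)_V\big)^{[p]}.
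$$
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $\Phi$. Throughout, $0<\epsilon<1$, $k$ is large in terms of $\epsilon$, $V$ is general in terms of $\epsilon$ and $k$, and $n=pk$. The letter $C$ denotes constants which are independent of $\epsilon$, $k$ and $V$. All ideals of $P_\kappa$ below are stable and contain $\mathfrak m^{Cn}$.

If $T_n=K_j^n$, then 1) is clear. We have $((T_k)_V)^{[p]}\subset(T_n)_V$ by (\ref{eq3}), and the quotient has length $(\lambda(k)-\lambda(n))n^d$. So 2) follows from Lemma \ref{Bern}.

Now suppose that $T=A*A'$, where $*$ is one of the four binary operations, or that $T=\overline A$, and that the proposition holds for $A$ and $A'$. In these two cases put, respectively,
$$
U=(A_n)_V*(A'_n)_V,\quad W=(T_n)_V\qquad\mbox{or}\qquad U=\overline{(A_n)_V},\quad W=\overline{(T_n)_V}.
$$

We first claim that
\begin{equation}\label{eq4}
U\sim_{h^{C\epsilon n}}\big((T_k)_V\big)^{[p]}.
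\end{equation}
By the induction hypothesis and Lemma \ref{Cont}, we may replace $(A_n)_V$ and $(A'_n)_V$ in $U$ with the Frobenius powers of $(A_k)_V$ and $(A'_k)_V$. A binary operation commutes with Frobenius powers by flatness, and $(A_k)_V*(A'_k)_V=(T_k)_V$ since $V$ is general. For integral closure, put $J=(A_k)_V$. Then $\overline J=(T_k)_V$, and $\overline{J^{[p]}}=\overline{J^p}\sim_{h^{dp}}(\overline J)^{[p]}$ by Lemma \ref{Root}, where $dp\le\epsilon n$. This proves (\ref{eq4}). By (\ref{eq2}),
\begin{equation}\label{eq5}
|\ell(P_\kappa/U)-\lambda(k)n^d|\le C\epsilon n^d.
\end{equation}

Next,
\begin{equation}\label{eq6}
\ell(W/(T_n)_V)=\lambda(n)n^d-\ell(P_\kappa/W)\le Cn^{d-1}.
\end{equation}
There is something to prove only when $T=\overline A$. In that case $T_n$ is integrally closed, and Lemma \ref{Root} gives
$$
\ell(P_\kappa/W)\ge\frac{e((T_n)_V)}{d!}\ge\frac{e(T_n)}{d!}\ge\ell(P/T_n)-Cn^{d-1}.
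$$

For a sum, a product or an integral closure, $U\subset W$. So (\ref{eq5}) and (\ref{eq6}) give
\begin{equation}\label{eq7}
\lambda(pk)\le\lambda(k)+C\epsilon\quad\mbox{for each large $k$ and all primes $p\gg0$ (depending on $k$).}
\end{equation}
For an intersection or a colon, $W\subset U$, and we get $\lambda(pk)\ge\lambda(k)-C\epsilon$ instead.

Since $K_j^i\sim_{h^{|i-i'|}}K_j^{i'}$, Lemma \ref{Cont} and (\ref{eq2}) show that $\lambda(i)-\lambda(i')\to0$ as $i/i'\to1$. Fix $k$. By the prime number theorem, we can choose primes $p(i)$ with $p(i)k/i\to1$. Thus (\ref{eq7}) implies that $\limsup\lambda\le\lambda(k)+C\epsilon$ for all large $k$. Hence $\limsup\lambda\le\liminf\lambda+C\epsilon$ for every $\epsilon$. The opposite inequality is treated symmetrically. This proves 1).

By 1), we may now assume that $|\lambda(n)-\lambda(k)|\le\epsilon$. By (\ref{eq5}) and (\ref{eq6}), each of the pairs $U,W$ and $(T_n)_V,W$ consists of nested stable ideals whose colengths differ by at most $C\epsilon n^d$. Lemma \ref{Bern} and (\ref{eq4}) give the relation in 2) with $C\epsilon^{1/d}$ in place of $\epsilon$. As $\epsilon$ is arbitrary, 2) follows.
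\end{proof}

\section{Limits in singular rings}

\begin{Theorem}\label{Main}
Suppose that $R$ is a local ring of dimension $d>0$ which contains $\QQ$, and that $\dim N(\hat R)<d$. Then for every constructible family $T$, the limits
$$
\lim_{n\to\infty}\frac{\ell(R/T_n)}{n^d}\qquad\mbox{and}\qquad\lim_{n\to\infty}\frac{e(T_n)}{n^d}
$$
exist.
\end{Theorem}

By Lemmas \ref{Red} and \ref{Class}, we may assume that $R=S/(f)$ is a domain, where $S=F[[x_1,\ldots,x_d,y]]$ and $f_y\ne0$ in $R$, and that $T_n=\Phi(K_1^n,\ldots,K_r^n)$. We will compare $S/(f^m)$ with the trivial thickening of $R$.

Choose $0\ne b\in f_ym_RK_1\cdots K_r\subset R$. Put $B=R[[v]]$ and $B_m=B/(v^m)$, and define
$$
\psi:S\to B,\qquad x_i\mapsto x_i,\quad y\mapsto y+bv.
$$
Ideals of $S$ are extended to $B$ by $\psi$, and ideals of $R$ by the inclusion. For $z\in S$, $\psi(z)$ is congruent modulo $bvB$ to the class of $z$ in $R$. By Nakayama's lemma, if $K$ is $m_R$ or one of the $K_j$, and $\tilde K$ is its preimage in $S$, then
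\begin{equation}\label{eq8}
\tilde KB=KB.
\end{equation}

Let $\theta\in S$ be the product of $f_y$ and a lift of $b$. Since $f_y$ divides $b$, $\psi(\theta)$ is a unit times $f_yb$. We also write $\theta$ for $f_yb\in R$. Taylor's formula gives
$$
\psi(f)=\psi(\theta)w,\quad\mbox{where $w$ is a unit times $v$.}
$$
The map $f^iS/f^{i+1}S\to v^iB/v^{i+1}B$ is multiplication by a nonzero element of $R$, and $B_m=\sum_{i<m}\psi(S)w^i$. Therefore
\begin{equation}\label{eq9}
S/(f^m)\to B_m\mbox{ is finite and injective, with cokernel killed by }\theta^m.
\end{equation}

\begin{Lemma}\label{Lift}
For every $\epsilon\in(0,1)$ there are $\delta\in(0,\epsilon]$ and $\tilde T\in\mathcal C(S)$ such that
$$
\tilde T_nB_m\sim_{\theta^{\epsilon n}}T_nB_m\qquad\mbox{for $n\gg0$ and }m=\lceil\delta n\rceil.
$$
\end{Lemma}

\begin{proof}
The conclusion persists if $\delta$ is decreased. It also persists if $(f^m)$ is added to $\tilde T_n$, by Lemma \ref{Class}, since $\{(f^{\lceil\delta n\rceil})\}$ is a graded family. It suffices to obtain the exponent $C\epsilon n$, with $C$ independent of $\epsilon$.

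We use induction on $\Phi$. If $T_n=K_j^n$, take $\tilde T_n=\tilde K_j^n$ and use (\ref{eq8}).

Suppose that $T=A*A'$ for a binary operation $*$. Choose $\tilde A$ and $\tilde A'$ with a common $\delta$, and with $f^m\in\tilde A_n\cap\tilde A'_n$. Put $\tilde T=\tilde A*\tilde A'$. The image of $\tilde T_n$ in $S/(f^m)$ is obtained by applying $*$ to the images of $\tilde A_n$ and $\tilde A'_n$. By (\ref{eq9}) and both parts of Lemma \ref{Cont},
$$
\tilde T_nB_m\sim_{\theta^{C\epsilon n}}A_nB_m*A'_nB_m.
$$
The right side is $T_nB_m$, since $B_m$ is flat over $R$.

Suppose that $T=\overline A$, where $A$ is $c$-bounded. Choose $\tilde A$ and $\delta$ with $f^m\in\tilde A_n$, and let $\tilde T_n$ be the integral closure of $\tilde A_n$ in $S$. As $\theta^mv^m\in\tilde A_nB$, we have
\begin{equation}\label{eq10}
\tilde A_nB\sim_{\theta^{3\epsilon n}}(A_n,v^m)B.
\end{equation}
We will prove the conclusion with $\epsilon\delta$ in place of $\delta$. Put $m'=\lceil\epsilon\delta n\rceil$.

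Let $z\in\tilde T_n$. By (\ref{eq10}), $\theta^{3\epsilon n}\psi(z)=\sum z_iv^i$ is integral over $(A_n,v^m)B$. Given a discrete valuation $\nu$ which is nonnegative on $R$, extend it to $B$ by
$$
\nu\Big(\sum a_iv^i\Big)=\min_i\{\nu(a_i)+i\nu(A_n)/m\}.
$$
We obtain $\nu(z_i)\ge(1-i/m)\nu(A_n)$. Since $\theta^{cn}\in A_n$, the valuative criterion shows that $\theta^{cnm'/m}z_i\in\overline{A_n}$ for $i<m'$. Thus $\theta^{C\epsilon n}\tilde T_nB_{m'}\subset T_nB_{m'}$.

Conversely, let $\xi\in\overline{A_n}$. By (\ref{eq9}), there is a $z\in S$ with $\psi(z)\equiv\psi(\theta)^m\xi$ modulo $v^m$. Put $z'=\theta^{3\epsilon n}z$. By (\ref{eq10}), $\psi(z')$ is integral over $\tilde A_nB$.

Let $S'=S[f/\theta]\cong S[X]/(\theta X-f)$. It maps to $B$, with $f/\theta\mapsto w$, and we denote $f/\theta$ by $w$ as well. Since $S'/(w)=R$, we have $S'/(w^i)\cong B/(w^i)$ for all $i$. So ideals of $S'$ containing a power of $w$ are contracted from $B$. Put $\mathfrak a=(\tilde A_n,w^m)S'$. Integral dependence of $z'$ on $\mathfrak a$ is the condition that $z'^s\in\mathfrak a(\mathfrak a,z')^{s-1}$ for some $s$. It holds in $B$, and hence in $S'$.

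Now let $\nu$ be a discrete valuation which is nonnegative on $S$. If $\nu(f)\ge\nu(\theta)$, then $\nu$ is nonnegative on $S'$, so
$$
\nu(\theta^mz')\ge\min\{\nu(\tilde A_n),\nu(f^m)\}=\nu(\tilde A_n).
$$
Otherwise $\nu(\theta^mz')\ge\nu(f^m)\ge\nu(\tilde A_n)$. Thus $\theta^mz'\in\tilde T_n$, and $\theta^{C\epsilon n}\xi\in\tilde T_nB_{m'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $T$ is $c$-bounded. With the notation of Lemma \ref{Lift}, put
$$
Q_n=\tilde T_n+(f^m)+m_S^{cn}.
$$
Then $Q\in\mathcal C(S)$. By (\ref{eq8}), and as in (\ref{eq10}), $Q_nB\sim_{\theta^{3\epsilon n}}(T_n,v^m)B$.

Take $j$-th powers, and apply both parts of Lemma \ref{Len}, using the map $S/(f^{jm})\to B_{jm}$ of (\ref{eq9}). Each error term is the length of a module which is filtered, by powers of $f$ or $v$, with $jm$ quotients of $R/(\theta^{Cj\epsilon n},m_R^{cjn})$. Hence for $n\gg0$ and all $j\ge1$,
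$$
|\ell(S/Q_n^j)-\ell(B/(T_n,v^m)^j)|\le C\epsilon j^{d+1}mn^d,
$$
where $C$ is independent of $\epsilon$, $j$ and $n$. Now $\ell(B/(T_n,v^m)^j)=m\sum_{i=1}^j\ell(R/T_n^i)$. Taking $j=1$, and then letting $j\to\infty$, we get (after enlarging $C$)
$$
\left|\frac{\ell(S/Q_n)}{mn^d}-\frac{\ell(R/T_n)}{n^d}\right|\le C\epsilon,\qquad\left|\frac{e(Q_n)}{mn^d}-\frac{e(T_n)}{n^d}\right|\le C\epsilon.
$$
Since $m/n\to\delta>0$ and $\dim S=d+1$, the first term in each difference converges by Theorem \ref{Reg}. As $\epsilon$ is arbitrary, so does the second.
\end{proof}

We now show that the hypotheses are necessary. The ideals used are those of an example discussed in Section 4 of \cite{BLM}.

\begin{Theorem}\label{Sharp}
Suppose that $R$ is a local ring of dimension $d\ge2$ which contains a field. Then $\lim\ell(R/T_n)/n^d$ exists for all constructible families $T$ if and only if $R$ has characteristic zero and $\dim N(\hat R)<d$.
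\end{Theorem}

\begin{proof}
By Theorems \ref{Main} and \ref{Cut}, it remains to find a counterexample when $R$ has characteristic $p$. We may assume that $R$ is complete, and finite of rank $\rho>0$ over $A=F[[x_1,\ldots,x_d]]$, where $F$ is a coefficient field. There are $A$-linear maps $A^\rho\to R$ and $R\to A^\rho$ with torsion cokernels. So $\ell(R/T_nR)=\rho\,\ell(A/T_n)+O(n^{d-1})$ for every bounded family $T$ in $A$. It therefore suffices to find a counterexample in $A$ which is a sum of families of powers.

Put $x_0=x_1+x_2$ and $J_n=(x_0^n,x_1^n,\ldots,x_d^n)$. For $q=p^e$ we have $\ell(A/J_q)=q^d$. On the other hand, $J_{(p+1)q}=J_{p+1}^{[q]}$ and $x_0^{p+1}\notin(x_1^{p+1},\ldots,x_d^{p+1})$. So along $n=(p+1)q$, the ratio $\ell(A/J_n)/n^d$ is a constant less than $1$.

Let $T_n=\sum_{i=0}^d(x_iA+m_A^N)^n$. Since $m_A^{dn}\subset J_n$, we have $T_n\sim_gJ_n$ with $g=(x_0\cdots x_d)^{dn/N}$. By (\ref{eq2}), $\ell(A/T_n)/n^d$ does not converge if $N$ is large.
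\end{proof}

\section{Some applications}

Theorem \ref{Main} applies to the ideals $\{z\mid\nu_j(z)\ge t_jn\}$ of any finite set of real valuations $\nu_j$ dominating a domain $R$ as in that theorem. So every member of the lattice which these ideals generate has an asymptotic colength. We can also allow summands of infinite colength.

\begin{Corollary}\label{Sums}
Suppose that $R$ is an analytically irreducible local domain containing $\QQ$. Suppose that $J(1),\ldots,J(r)$ are graded families such that each $J(i)_1$ is nonzero and $\sum J(i)_1$ is $m_R$-primary. Then
$$
\lim_{n\to\infty}\frac{\ell\big(R/(J(1)_n+\cdots+J(r)_n)\big)}{n^d}
$$
exists.
\end{Corollary}

\begin{proof}
We may assume that $R$ is complete. The sum contains $(\sum J(i)_1)^{rn}$, so it lies in $\mathcal C(R)$ by part 2) of Lemma \ref{Class}. Now apply Theorem \ref{Main} and part 1) of that lemma.
\end{proof}

This includes sums of symbolic powers $\mathfrak p_1^{(n)}+\cdots+\mathfrak p_r^{(n)}$, and the ideals $(f_1^n,\ldots,f_r^n)$ which define the naive limit of \cite{BLM}.

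Our last application concerns containments instead of lengths.

\begin{Corollary}
Suppose that $R$ is a regular local ring containing $\QQ$, that $\mathfrak a,K_1,\ldots,K_r$ are $m_R$-primary, and that $T_n=\Phi(K_1^n,\ldots,K_r^n)$ for some expression $\Phi$. Then
$$
\lim_{n\to\infty}\frac{\min\{j\mid\mathfrak a^j\subset T_n\}}{n}
$$
exists.
\end{Corollary}

\begin{proof}
We may work in the polynomial ring $P$ of Section 5. For real $t>0$, the sequence $\ell((T_n+\mathfrak a^{\lceil tn\rceil})/T_n)/n^d$ converges by Theorem \ref{Reg}. Its limit is nonincreasing in $t$, and is zero for large $t$. Let $t_0$ be the infimum of the $t$ for which it is zero.

If $t<t_0$, then $\mathfrak a^{\lceil tn\rceil}\not\subset T_n$ for all large $n$. Suppose that $t>t_0$. Choose $a$ such that $\mathfrak m^a$ lies in $\mathfrak a$ and in all the $K_j$. Lemma \ref{Bern}, applied with $h=x_i^a$ for each $i$, gives $\mathfrak m^{o(n)}\mathfrak a^{\lceil tn\rceil}\subset T_n$. Hence $\mathfrak a^{tn+o(n)}\subset T_n$. So the limit exists and equals $t_0$.
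\end{proof}

For homogeneous $\mathfrak m$-primary ideals $K_j$ in a polynomial ring of characteristic zero, the case $\mathfrak a=\mathfrak m$ says that $\operatorname{reg}\Phi(K_1^n,\ldots,K_r^n)/n$ converges, for every expression $\Phi$.

\end{document}
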